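\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\SSS}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathfrak F}
\newcommand{\MM}{\mathfrak M}
\newcommand{\N}{\mathrm N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}

\title[Almost quadratically many semifields]{Almost quadratically many semifields 2-dimensional over a nucleus}
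\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best lower bound known so far for the number of isotopy classes of semifields of odd order $N$ is about $N^{2/3}$. A recent iterative construction of K\"olsch, Santonastaso and Zhou gives $N^{1/2-o(1)}$ classes that are $2$-dimensional over a nucleus. We use quadratic forms to obtain a more general iterative construction. For every prime $p$ it yields $N^{2-o(1)}$ pairwise non-isotopic semifields of order $N=p^{2\cdot 3^h}$ as $h\to\infty$, all $2$-dimensional over their right nucleus. For $N=p^n$ it yields $N^{5/4-o(1)}$ classes whenever $4\mid n$, and $N^{3/2-o(1)}$ whenever $6\mid n$. To our knowledge these are the first superlinear bounds in odd characteristic.
\end{abstract}

\maketitle

\noindent\textbf{Keywords}: semifield; iterative construction; isotopy; quadratic form

\noindent\textbf{MSC2020}: 12K10; 51E15; 11E04

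\section{Introduction}

A finite semifield is a finite division algebra with identity whose multiplication need not be associative. The first examples other than fields are due to Dickson~\cite{Dickson}. Semifields are classified up to isotopy, since two of them coordinatize isomorphic projective planes exactly when they are isotopic; see~\cite{Knuth,LP}.

Kantor~\cite{Kantor03} asked whether the number of isotopy classes of semifields of order $N$ outgrows every polynomial in $N$. For even order it does, by a construction of Kantor and Williams~\cite{KW}. For odd order, the lower bounds known so far are all sublinear. The record is due to G\"olo\u{g}lu and K\"olsch~\cite{GK}. They showed that the Taniguchi semifields of order $p^{2t}$ fall into about $p^{t+u}$ classes, where $u$ is the largest proper divisor of $t$ other than $t/2$. This is at best about $N^{2/3}$. Cyclic semifields give up to about $N^{1/2}$ classes~\cite{SZ}. For the iterative construction of Hiramine, Matsumoto and Oyama (HMO)~\cite{HMO}, the known lower bound is below $N^{1/2}$; see~\cite{Kantor09} and the comparison in~\cite{GK}. Most recently, K\"olsch, Santonastaso and Zhou~\cite{KSZ} used skew polynomial rings to lift semifields that are $2$-dimensional over a nucleus to larger ones of the same kind. By iterating, they obtained $N^{1/2-o(1)}$ classes.

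In this paper we raise the exponent to $2$, with the same nuclei as in~\cite{KSZ}.

\begin{theorem}\label{th:main}
Let $q=p^e$ be any prime power, let $t=3^h$ with $h\ge1$, and put $N=q^{2t}$. There are at least
\[
\frac{N^2}{5e\,t^6q^6}
\]
pairwise non-isotopic semifields of order $N$ whose right nucleus has order $q^t$ and whose left nucleus, middle nucleus and center have order $q$.
\end{theorem}

For fixed $q$ this is $N^2/(\log N)^{O(1)}$. Theorem~\ref{th:count} gives a bound for every square order. In particular, for $N=p^n$ there are $\Omega(N^{5/4}/n^2)$ classes if $4\mid n$ and $n\ge12$, and $\Omega(N^{3/2}/n^2)$ classes if $6\mid n$ and $n\geq18$. The implied constants are absolute.

Our starting point is that the determinant of a $2\times2$ matrix is a quadratic form. We pass from a field $\K$ to a subfield $\E$ by composing this form with a linear functional, and then factor out a suitable totally singular subspace, which we call a \emph{core}. The quotient is a copy of $M_2(\E)$, and every spread set in it pulls back to a spread set in $M_2(\K)$. The liftings of~\cite{HMO} and~\cite{KSZ} are special cases. The larger count has two sources. First, we find cores with more parameters and fewer symmetries than those coming from skew polynomials. Second, isotopic spread sets usually have non-isotopic lifts. We therefore count the spread sets themselves throughout the iteration, and pass to isotopy classes only at the end.

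Several ingredients have precedents. Spread sets are viewed as subspaces disjoint from a hyperbolic quadric in~\cite{CPT}, and field reduction of quadrics is surveyed in~\cite{LV}. Alternating field reduction with quotients of orthogonal spaces is the theme of~\cite{KW}. The degree argument showing that our cores contain no nonzero singular matrix is of the kind used for cyclic semifields and in~\cite{EMPT}.

We do not settle Kantor's question in odd characteristic. In fact the family behind Theorem~\ref{th:main} has only $N^{2+o(1)}$ classes (Proposition~\ref{prop:upper}).

Section~\ref{sec:prelim} collects the preliminaries. The lifting is introduced in Section~\ref{sec:lift} and iterated in Section~\ref{sec:iter}. In Section~\ref{sec:explicit} we construct and count cores and compute the nuclei. Section~\ref{sec:isotopy} contains the bounds on the number of isotopy classes, and Section~\ref{sec:new} compares our semifields with earlier ones.

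\section{Preliminaries}\label{sec:prelim}

All fields in this paper are finite, of arbitrary characteristic.

\subsection{Semifields}

A \textbf{presemifield} is a finite nonzero abelian group with a biadditive product $\star$ that has no zero divisors. It is a \textbf{semifield} if it has an identity. Products $\star$ and $\diamond$ are \textbf{isotopic} if $f_1(x\star y)=f_2(x)\diamond f_3(y)$ for some additive bijections $f_1,f_2,f_3$. Every presemifield is isotopic to a semifield. The left, middle and right nuclei and the center of a semifield are fields, and their orders are isotopy invariants.

By a \textbf{spread set} in $M_2(\K)$ we mean an additive subgroup $\C$ of order $|\K|^2$ whose nonzero elements are invertible. We do not require $I\in\C$. Any additive bijection $x\mapsto L_x$ from $\K^2$ to $\C$ defines a presemifield by $x\star y=L_xy$. We write $\SSS(\C)$ for a semifield isotopic to it. We use the following standard facts; see~\cite{LP,MP}.
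\begin{enumerate}[(S1)]
\item $\SSS(\C)$ and $\SSS(\C')$ are isotopic if and only if $\C'=A\C B$ for some additive bijections $A,B$ of $\K^2$.
\item The left and middle nuclei of $\SSS(\C)$ are isomorphic to the \textbf{idealisers}
\[
\{A\in M_2(\K):A\C\subseteq\C\}\quad\text{and}\quad\{A\in M_2(\K):\C A\subseteq\C\}.
\]
\item The right nucleus of $\SSS(\C)$ contains a copy of $\K$, and so has order $|\K|$ unless $\SSS(\C)$ is a field. If $\C$ is $\F_q$-linear, the center contains a copy of $\F_q$.
\end{enumerate}
The next lemma is also well known. We include its short proof.

\begin{lemma}\label{lem:isotopy}
Let $\C,\C'$ be spread sets in $M_2(\K)$. Then $\SSS(\C)$ and $\SSS(\C')$ are isotopic if and only if $\C'=A\C^\rho B$ for some $A,B\in\GL_2(\K)$ and $\rho\in\Aut(\K)$.
\end{lemma}

\begin{proof}
Sufficiency follows from (S1). Suppose that $\C'=A\C B$ with $A,B$ additive bijections. Let $Z$ be the ring of additive maps of $\K^2$ commuting with all $XY^{-1}$, where $X,Y\in\C\setminus\{0\}$, and define $Z'$ likewise. The maps $XY^{-1}$ send any nonzero vector to any other. By Schur's lemma and Wedderburn's theorem, $Z$ and $Z'$ are fields. Both contain the scalars $\K$, and $Z'=AZA^{-1}$. A field has at most one subfield of a given order, so $A$ normalizes the scalars and is $\rho$-semilinear for some $\rho$. Finally $B=X^{-1}A^{-1}X'$ for suitable $X\in\C$ and $X'\in\C'$, so $B$ is $\rho^{-1}$-semilinear.
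\end{proof}

\subsection{Quadratic forms}

We refer to~\cite{Taylor} for the following facts. A quadratic space is \textbf{hyperbolic} if its polar form is nondegenerate and it has a totally singular subspace of half its dimension. Hyperbolic spaces of equal dimension over the same field are isometric. If $M$ is a totally singular subspace of a hyperbolic space, then $M^\perp/M$ is hyperbolic. A \textbf{similitude} from a form $f$ to a form $f'$ is a linear bijection $\phi$ with $f'\circ\phi=\mu f$ for some nonzero scalar $\mu$, its \textbf{multiplier}.

The space $(M_2(\K),\det)$ is hyperbolic. Its group of similitudes $\GO(\K)$ consists of the maps $X\mapsto AXB$ and $X\mapsto AX^{\mathsf T}B$ with $A,B\in\GL_2(\K)$. The maps of the first kind form a subgroup of index $2$. With $k=|\K|$, its order is
\begin{equation}\label{eq:g}
g(\K)=k^2(k^2-1)^2(k-1)>k^7/4 .
\end{equation}

An anisotropic binary form over a field $\E$ of order $Q$ is isometric to the norm form of the quadratic extension $\LL/\E$. It takes each nonzero value $Q+1$ times. Its similitudes are the maps $x\mapsto cx$ and $x\mapsto cx^Q$ with $c\in\LL^\times$, and each multiplier occurs $2(Q+1)$ times. For a hyperbolic binary form over $\K$, each multiplier occurs $2(|\K|-1)$ times.

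The Chevalley--Warning theorem says that $j$ quadratic forms in more than $2j$ variables over a finite field have a nontrivial common zero. We use it in the following form.

\begin{lemma}\label{lem:CW}
Let $\E\subseteq\K$, and let $M\subseteq M_2(\K)$ be an $\E$-subspace whose nonzero elements are invertible. If $\det(M)$ lies in an $\E$-subspace $W$ of $\K$, then $\dim_\E M\le2\dim_\E W$.
\end{lemma}

\section{A lifting construction via quadratic forms}\label{sec:lift}

Throughout this section, $\K/\E$ is an extension of degree $s\ge2$, and $Q=|\E|$.

\subsection{The lifted spread set}

\begin{definition}
A \textbf{core} for $\K/\E$ is an $\E$-subspace $M$ of $M_2(\K)$ of dimension $2s-2$ such that
\begin{enumerate}[(i)]
\item every nonzero element of $M$ is invertible, and
\item $\lambda(\det X)=0$ for all $X\in M$, for some nonzero $\E$-linear map $\lambda:\K\to\E$.
\end{enumerate}
\end{definition}

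By Lemma~\ref{lem:CW}, the values $\det(M)$ span $\ker\lambda$. Hence $M$ determines $\lambda$ up to a factor in $\E^\times$.

Consider the quadratic form $\lambda\circ\det$ on the $4s$-dimensional $\E$-space $M_2(\K)$. Its polar form is nondegenerate, because the polar form of $\det$ is nondegenerate and $\K$-bilinear. It is hyperbolic, because it vanishes on the matrices with zero second row. The core $M$ is totally singular, so $M^\perp/M$ is a hyperbolic $\E$-space of dimension $4$. Thus there is an $\E$-linear surjection
\begin{equation}\label{eq:pi}
\pi:M^\perp\longrightarrow M_2(\E),\qquad\ker\pi=M,\qquad\det\pi(X)=\lambda(\det X).
\end{equation}
For a fixed core, any two such maps $\pi$ differ by an element of $\GO(\E)$, even if $\lambda$ is rescaled. If $\C$ is a spread set in $M_2(\E)$, we call $\pi^{-1}(\C)$ a \textbf{lift of $\C$ along $M$}.

\begin{theorem}\label{th:lift}
Every lift $\D=\pi^{-1}(\C)$ is a spread set in $M_2(\K)$, and
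\begin{equation}\label{eq:zeroset}
M=\{X\in\D:\lambda(\det X)=0\}.
\end{equation}
If $\F_q\subseteq\E$ and $\C$ is $\F_q$-linear, then so is $\D$.
\end{theorem}

\begin{proof}
The group $\D$ has order $Q^{2s-2}Q^2=|\K|^2$. If $X\in\D\setminus M$, then $\pi(X)$ is a nonzero element of $\C$, so $\lambda(\det X)=\det\pi(X)\ne0$. This proves~\eqref{eq:zeroset} and shows that $X$ is invertible. The nonzero elements of $M$ are invertible by definition. The last claim holds because $\pi$ is $\E$-linear.
\end{proof}

The construction is compatible with similitudes. If $\phi\in\GO(\K)$ has multiplier $\mu$, then $\phi(M)$ is a core with functional $x\mapsto\lambda(x/\mu)$, and $\phi(\D)$ is a lift of $\C$ along $\phi(M)$.

\begin{remark}\label{rem:special}
For $s=2$, the matrices $\mathrm{diag}(x,x^Q)$ with $x\in\K$ form a core. The lifts along it are those of~\cite{HMO}; see also~\cite{Johnson}.

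The lifting of~\cite[Theorem~3.2]{KSZ}, which builds on~\cite{Sheekey}, arises as follows. Let $\LL/\E$ be quadratic, let $G\in\E[Y]$ be monic irreducible of degree $s$, and identify $M_2(\K)$ with $\LL[X;\sigma]/(G(X^2))$. Put $\theta=X^2\in\K$. The determinant of $\sum_{i=0}^sa_iX^i$ is a polynomial in $\theta$ of degree at most $s$. Its constant term is $\N(a_0)$, and its coefficient of $\theta^s$ is $(-1)^s\N(a_s)$. The subspace $\sum_{i=1}^{s-1}\LL X^i$ is a core, with $\lambda(1)=1$ and $\lambda(\theta)=\dots=\lambda(\theta^{s-1})=0$. The form induced on $M^\perp/M$ is $\N(a_0)-(-1)^sG(0)\N(a_s)$, which gives the norm condition used there.
\end{remark}

\subsection{Recovering the core}

To count lifts, we need to know that a spread set cannot be a lift in many ways.

\begin{proposition}\label{prop:few}
Suppose that $\D$ is a lift along each of the distinct cores $M_1,\dots,M_k$ for $\K/\E$. Then $k\le s$, and the natural map $\D\to\prod_{i=1}^k\D/M_i$ is surjective.
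\end{proposition}

\begin{proof}
Let $\lambda_i$ and $\pi_i$ be the maps belonging to $M_i$. By~\eqref{eq:zeroset}, no two of the $\lambda_i$ are proportional.

Suppose that $\lambda_1,\dots,\lambda_j$ are linearly independent. On $M_1\cap\dots\cap M_j$ the determinant takes values in a subspace of dimension $s-j$. By Lemma~\ref{lem:CW}, this intersection has at most $Q^{2(s-j)}$ elements. Since $|\D|=Q^{2s}$ and $|\D/M_i|=Q^2$, the map $\D\to\prod_{i\le j}\D/M_i$ is surjective. It therefore suffices to show that $\lambda_1,\dots,\lambda_k$ are independent.

Otherwise, after renumbering, $\lambda_{j+1}=c_1\lambda_1+\dots+c_j\lambda_j$, where $j\ge2$, the $c_i\in\E$ are nonzero, and $\lambda_1,\dots,\lambda_j$ are independent. Surjectivity onto $\D/M_1\times\D/M_2$ gives $\D=M_1+M_2$. So $\D$ is $\E$-linear, and each $\pi_i(\D)$ is a $2$-dimensional $\E$-space on which $\det$ is anisotropic. Choose $Y\ne Y'$ in $\pi_1(\D)$, both with determinant $c_1^{-1}$, and choose $Z\in\pi_2(\D)$ with determinant $-c_2^{-1}$. There are $X,X'\in\D$ whose images under $(\pi_1,\dots,\pi_j)$ are
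\[
(Y,Z,0,\dots,0)\quad\text{and}\quad(Y',Z,0,\dots,0).
\]
Then $\lambda_{j+1}(\det X)=\lambda_{j+1}(\det X')=0$, so $X,X'\in M_{j+1}$ by~\eqref{eq:zeroset}. But
\[
\lambda_{j+1}(\det(X-X'))=c_1\det(Y-Y')\ne0,
\]
although $X-X'\in M_{j+1}$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:ideal}
Let $\D$ be a lift along $M$, and let $A\in M_2(\K)$. If $A\D\subseteq\D$, then $AM\subseteq M$. If $\D A\subseteq\D$, then $MA\subseteq M$.
\end{corollary}

\begin{proof}
Suppose that $A\D\subseteq\D$ and $AM\not\subseteq M$. Then $A$ and $I+A$ are nonzero elements of the left idealiser, so they are invertible and fix $\D$. Thus $\D$ is a lift along each of
\[
M_1=M,\qquad M_2=A^{-1}M,\qquad M_3=(I+A)^{-1}M .
\]
The intersection of any two of these lies in the third. Since $M_1\ne M_2$ and all three have the same order, they are pairwise distinct. Now $M_1\cap M_2\subseteq M_3$ contradicts the surjectivity in Proposition~\ref{prop:few}. The other side is symmetric.
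\end{proof}

\section{Iterative constructions}\label{sec:iter}

A lift is again a spread set of $2\times2$ matrices, so it can be lifted further. Fix a prime power $q=p^e$ and integers $s_1,\dots,s_h\ge2$, where $h\ge1$. Put
\[
t_0=1,\qquad t_i=s_1\cdots s_i,\qquad t=t_h,\qquad\K_i=\F_{q^{t_i}} .
\]
For $1\le i\le h$, let $\MM_i$ be a set of cores for $\K_i/\K_{i-1}$ that is invariant under $\GO(\K_i)$.

Let $\FF_0$ be the set of $\F_q$-linear spread sets in $M_2(\F_q)$. These are the lines of $\mathrm{PG}(3,q)$ external to a hyperbolic quadric. They form a single orbit of $\GO(\F_q)$, and
\begin{equation}\label{eq:F0}
|\FF_0|=\tfrac12q^2(q-1)^2 .
\end{equation}
For $i\ge1$, let $\FF_i$ be the set of all lifts of members of $\FF_{i-1}$ along members of $\MM_i$.

\begin{theorem}\label{th:iter}
For $1\le i\le h$, the set $\FF_i$ consists of $\F_q$-linear spread sets in $M_2(\K_i)$ and is invariant under $\GO(\K_i)$. Moreover,
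\[
\frac{|\MM_i|\,|\FF_{i-1}|}{s_i}\le|\FF_i|\le|\MM_i|\,|\FF_{i-1}| .
\]
\end{theorem}

\begin{proof}
The first sentence follows from Theorem~\ref{th:lift} and the compatibility with similitudes. Fix $M\in\MM_i$ and one map $\pi$ as in~\eqref{eq:pi}. Since $\FF_{i-1}$ is invariant under $\GO(\K_{i-1})$, the lifts of its members along $M$ are exactly the sets $\pi^{-1}(\C)$ with $\C\in\FF_{i-1}$. There are $|\FF_{i-1}|$ of them. By Proposition~\ref{prop:few}, each member of $\FF_i$ arises from at most $s_i$ cores.
\end{proof}

\section{Explicit constructions}\label{sec:explicit}

We now construct the cores. As before, $[\K:\E]=s$ and $Q=|\E|$. The map $y\mapsto y^2+y$ is not surjective on $\E$, so we may choose $\delta\in\E$ such that $Y^2+Y+\delta$ is irreducible. Then $d=4\delta-1$ is nonzero, and
\[
\nu(v)=\delta v_1^2+v_1v_2+v_2^2,\qquad v=(v_1,v_2),
\]
is anisotropic over $\E$. Its polar form $\langle v,v'\rangle$ is nondegenerate. We also regard $\nu$ as a form over $\K$.

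For every $c\in\K^\times$, the form $\nu(a)+c\,\nu(b)$ on $\K^2\oplus\K^2$ is hyperbolic. Indeed, over $\K$ the form $\nu$ has a similitude with multiplier $-c$. So the given form is isometric to $\nu(a)-\nu(b)$, which vanishes on the diagonal.

\subsection{Extensions of degree at least three}

Let $s\ge3$. Call $\theta\in\K$ \textbf{admissible} if $\K=\E(\theta)$ and $\theta^{-1}=d(z^2+z)$ for some $z\in\K$. For such $\theta$, define a quadratic form on $\K^2\oplus\K^2$ by
\begin{equation}\label{eq:f}
f_\theta(a,b)=\nu(a)+b_1^2+\theta\,\nu(b).
\end{equation}
Without the term $b_1^2$, we would recover the norm form behind Remark~\ref{rem:special}. This term is what makes the resulting cores nearly rigid.

\begin{lemma}\label{lem:adm}
There are at least $Q^s/4$ admissible elements, and $f_\theta$ is hyperbolic for each of them.
\end{lemma}

\begin{proof}
The function $d(z^2+z)$ takes at least $Q^s/2$ values on $\K$. At most $Q^s/4$ elements fail to generate $\K$ over $\E$: their number is $Q$ for $s=3,5$, is $Q^2$ for $s=4$, and is less than $2Q^{s/2}$ for $s\ge6$. This proves the first claim. Expanding gives
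\[
\nu\bigl((1+2z)b_1,\ b_2-zb_1\bigr)=\nu(b)+d(z^2+z)b_1^2=\theta^{-1}\bigl(b_1^2+\theta\nu(b)\bigr).
\]
Here $1+2z\ne0$, since $z\notin\E$. Hence $f_\theta$ is isometric to $\nu(a)+\theta\nu(b)$.
\end{proof}

For $0\le i\le s-1$, define a $2$-dimensional $\E$-subspace of $\K^2\oplus\K^2$ by
\[
\Lambda_i=\begin{cases}
\{(\theta^{i/2}v,\ 0):v\in\E^2\}&\text{if $i$ is even},\\
\{(0,\ \theta^{(i-1)/2}v):v\in\E^2\}&\text{if $i$ is odd}.
\end{cases}
\]
The sum of these subspaces is direct. For $1\le j\le s-1$, put
\[
V_j(\theta)=\Lambda_0\oplus\dots\oplus\Lambda_{j-1},\qquad W_j(\theta)=\langle1,\theta,\dots,\theta^{j-1}\rangle_\E .
\]
We omit $\theta$ when it is clear from the context.

Let $x\in V_j$ be nonzero, and suppose that its last nonzero component lies in $\Lambda_i$ and has parameter $v$. As polynomials in $\theta$, the term $\nu(a)$ is zero or has even degree, while $b_1^2+\theta\nu(b)$ is zero or has odd degree. Therefore
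\begin{equation}\label{eq:lead}
f_\theta(x)\in\nu(v)\,\theta^i+\langle1,\dots,\theta^{i-1}\rangle_\E,\qquad\nu(v)\ne0 .
\end{equation}
It follows that $f_\theta$ has no nontrivial zero on $V_j$, and that its values on $V_j$ span $W_j$. For $j\ge2$ it also follows that
\begin{equation}\label{eq:flag}
V_{j-1}=\{x\in V_j:f_\theta(x)\in W_{j-1}\}.
\end{equation}
Taking $j=s-1$, we obtain the following.

\begin{proposition}\label{prop:core}
If $\theta$ is admissible and $\psi$ is a similitude from $f_\theta$ to $(M_2(\K),\det)$, then $\psi(V_{s-1}(\theta))$ is a core for $\K/\E$.
\end{proposition}

Let $\MM(\K/\E)$ be the set of all cores obtained in this way. To count them, we first show that the chain of subspaces $V_j$ can be recovered from its largest member.

\begin{lemma}\label{lem:flag}
Let $2\le j\le s-1$, and let $\lambda:W_j\to\E$ be $\E$-linear. If $\{x\in V_j:\lambda(f_\theta(x))=0\}$ is an additive group, then $\lambda$ vanishes on $W_{j-1}$.
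\end{lemma}

\begin{proof}
Suppose not. Let $i\le j-2$ be minimal with $\lambda(\theta^i)\ne0$, and put $F=\lambda\circ f_\theta$. On $\Lambda_i$ we have $F=\lambda(\theta^i)\nu(v)$, which is anisotropic.

We claim that $F(y)\ne0$ for some $y\in V_j$ lying in the summand $\K^2$ that does not contain $\Lambda_i$. If $i$ is even, then on $\Lambda_{i+1}$ the form $F$ equals $\lambda(\theta^i)v_1^2+\lambda(\theta^{i+1})\nu(v)$. This is nonzero at $v=(0,1)$ or at $v=(1,0)$. If $i$ is odd, take
\[
y=(\theta^{(i-1)/2}v+\theta^{(i+1)/2}v',\ 0)\in\Lambda_{i-1}\oplus\Lambda_{i+1}.
\]
Then $F(y)=\lambda(\theta^i)\langle v,v'\rangle+\lambda(\theta^{i+1})\nu(v')$. For fixed $v'\ne0$ this is a nonconstant function of $v$. The claim follows.

Choose distinct $x,x'\in\Lambda_i$ with $F(x)=F(x')=-F(y)$. The two summands $\K^2$ are orthogonal, so $x+y$ and $x'+y$ are zeros of $F$. Their difference $x-x'$ is not, a contradiction.
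\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\theta,\theta'$ be admissible. Let $\phi$ be a similitude from $f_\theta$ to $f_{\theta'}$, with multiplier $\mu$, that maps $V_{s-1}(\theta)$ onto $V_{s-1}(\theta')$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $\phi(a,b)=(\phi_1a,\phi_2b)$, where $\phi_1,\phi_2\in\GL_2(\E)$ are similitudes of $\nu$, and $\phi_1$ has multiplier $\mu$. In particular, $\mu\in\E^\times$.
\item The first coordinate $\ell(b)=\ell_1b_1+\ell_2b_2$ of $\phi_2b$ is a multiple of $b_1$ or of $b_1+2b_2$, and $\mu=\ell_1^2-\delta\ell_2^2$. Each $\ell$ arises from at most two maps $\phi_2$.
\item For fixed $\theta$, there are at most $8(Q^2-1)$ possible pairs $(\theta',\phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\phi(V_j(\theta))=V_j(\theta')$ for some $j\ge2$. Comparing the spans of the values gives $\mu W_j(\theta)=W_j(\theta')$. For $w\in W_j(\theta)$, let $\lambda(w)$ be the coefficient of $\theta'^{\,j-1}$ in $\mu w$. By~\eqref{eq:flag}, the zero set of $\lambda\circ f_\theta$ on $V_j(\theta)$ is the group $\phi^{-1}(V_{j-1}(\theta'))$. Lemma~\ref{lem:flag} gives $\ker\lambda=W_{j-1}(\theta)$, so this zero set is $V_{j-1}(\theta)$. By downward induction, $\phi(V_j(\theta))=V_j(\theta')$ for all $j$.

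In particular, $\phi$ preserves $V_1=\E^2\oplus0$ and $V_2=\E^2\oplus\E^2$. Hence it preserves $\K^2\oplus0$ and its orthogonal complement $0\oplus\K^2$. So $\phi=\phi_1\oplus\phi_2$ with $\phi_1,\phi_2\in\GL_2(\E)$. From $\nu\circ\phi_1=\mu\nu$ we get $\mu\in\E^\times$. Therefore $W_2(\theta')=W_2(\theta)$, that is, $\theta'=\alpha\theta+\beta$ with $\alpha\in\E^\times$ and $\beta\in\E$.

For $b\in\E^2$ we have $\ell(b)^2+\theta'\nu(\phi_2b)=\mu b_1^2+\mu\theta\nu(b)$. Comparing the coefficients of $\theta$ and of $1$ gives
\begin{equation}\label{eq:compare}
\alpha\,\nu\circ\phi_2=\mu\nu,\qquad\ell(b)^2=\mu b_1^2-c\,\nu(b),\qquad\text{where }c=\beta\mu/\alpha .
\end{equation}
The first equation completes the proof of (i). The second says that
\[
\ell_2^2=-c,\qquad2\ell_1\ell_2=-c,\qquad\ell_1^2=\mu-c\delta .
\]
Thus $\ell_2(\ell_2-2\ell_1)=0$ and $\mu=\ell_1^2-\delta\ell_2^2$.

Identify $(\E^2,\nu)$ with the quadratic extension $\LL$ of $\E$ and its norm form. Then $\phi_2$ is $x\mapsto ux$ or $x\mapsto ux^Q$ for some $u\in\LL^\times$. In each case, the map sending $u\in\LL$ to the first coordinate of $\phi_2$ is $\E$-linear and injective. This proves (ii).

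By (ii), there are at most $4(Q-1)$ choices for $\phi_2$. Each determines $\mu$ and $c$, and then $\alpha$ and $\beta$ by~\eqref{eq:compare}. It therefore determines $\theta'$. There remain $2(Q+1)$ choices for $\phi_1$, which proves (iii).
\end{proof}

\begin{theorem}\label{th:cores}
For $s\ge3$,
\[
\frac{Q^{s-2}g(\K)}{16}\le|\MM(\K/\E)|\le\frac{Q^sg(\K)}{Q^2-1}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:adm}, there are at least $(Q^s/4)\cdot2g(\K)$ pairs $(\theta,\psi)$ as in Proposition~\ref{prop:core}. If $(\theta,\psi)$ and $(\theta',\psi')$ give the same core, then Proposition~\ref{prop:rigid} applies to $\phi=\psi'^{-1}\psi$. So each core arises from at most $8(Q^2-1)$ pairs, and the lower bound follows.

For the upper bound, note that $V_{s-1}(\theta)$ is fixed by every map $\phi_1\oplus c\,\id$, where $c\in\E^\times$ and $\phi_1\in\GL_2(\E)$ is a similitude of $\nu$ with multiplier $c^2$. These are $2(Q^2-1)$ similitudes of $f_\theta$. Hence each $\theta$ gives at most $g(\K)/(Q^2-1)$ cores.
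\end{proof}

\subsection{Extensions of degree two}

Let $s=2$. Put $f(a,b)=\nu(a)+\nu(b)$ and $V_1=\E^2\oplus0$. Let $\MM(\K/\E)$ be the set of images $\psi(V_1)$, where $\psi$ is a similitude from $f$ to $(M_2(\K),\det)$. These are cores, since $f(V_1)=\E$ and $f$ is anisotropic on $V_1$.

\begin{proposition}\label{prop:two}
For $s=2$ we have $|\MM(\K/\E)|\ge g(\K)/(2Q^4)$. If $\F_q\subseteq\E$, then every $\F_q$-linear lift along one of these cores is fixed by at least $(q-1)(Q+1)$ maps of the form $X\mapsto AXB$.
\end{proposition}

\begin{proof}
A similitude of $f$ fixing $V_1$ has the form $\phi_1\oplus\phi_2$. Here $\phi_1\in\GL_2(\E)$ is one of the $2(Q^2-1)$ similitudes of $\nu$ over $\E$, and $\phi_2$ is a similitude of $\nu$ over $\K$ with the same multiplier. As $\nu$ is hyperbolic over $\K$, there are $2(Q^2-1)$ choices for $\phi_2$. So there are $2g(\K)/(4(Q^2-1)^2)$ cores.

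Let $\lambda:\K\to\E$ be $\E$-linear with kernel $\E$. The orthogonal complement of $V_1$ with respect to $\lambda\circ f$ is $\E^2\oplus\K^2$. Hence an $\F_q$-linear lift along $\psi(V_1)$ has the form $\psi(\E^2\oplus U)$, where $U\subseteq\K^2$ is $\F_q$-linear. The space $\E^2\oplus U$ is fixed by the maps $\phi_1\oplus c\,\id$ with $c\in\F_q^\times$ and $\phi_1\in\GL_2(\E)$ of multiplier $c^2$. These form a group of order $2(q-1)(Q+1)$. After conjugation by $\psi$, at least half of its elements have the form $X\mapsto AXB$.
\end{proof}

\subsection{The nuclei}

From now on, $\FF_i$ denotes the family of Section~\ref{sec:iter} built from the sets $\MM_i=\MM(\K_i/\K_{i-1})$.

\begin{theorem}\label{th:nuclei}
Let $\D\in\FF_h$. Then $\SSS(\D)$ has order $q^{2t}$, and its right nucleus has order $q^t$. If $s_h\ge3$, then its left nucleus, middle nucleus and center have order $q$.
\end{theorem}

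\begin{proof}
We first show by induction on $i$ that a scalar $c\in\K_i^\times$ fixing a member of $\FF_i$ lies in $\F_q$. This is trivial for $i=0$. Suppose that $c$ fixes $\pi^{-1}(\C)$, where $\C\in\FF_{i-1}$. By Corollary~\ref{cor:ideal}, $c$ fixes the core. Hence $c\in\K_{i-1}$, by Proposition~\ref{prop:rigid}(i) if $s_i\geq3$ and by the definition of $V_1$ if $s_i=2$. Since $\pi$ is $\K_{i-1}$-linear, $c$ fixes $\C$, and so $c\in\F_q$.

In particular, $\D$ is not $\K_h$-linear. The field of order $q^{2t}$ has a $\K_h$-linear spread set, so $\SSS(\D)$ is not a field by Lemma~\ref{lem:isotopy}. The claim on the right nucleus now follows from (S3).

Let $s=s_h\ge3$ and $\E=\K_{h-1}$, and let $\D$ be a lift along $\psi(V_{s-1}(\theta))$. Let $A\ne0,-I$ lie in the left idealiser of $\D$, and put $\phi(x)=\psi^{-1}(A\psi(x))$. By Corollary~\ref{cor:ideal}, Proposition~\ref{prop:rigid} applies to both $\phi$ and $\id+\phi$, with $\theta'=\theta$. So $\phi_2$ and $\id+\phi_2$ are both similitudes of $\nu$.

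In the identification of $\E^2$ with $\LL$, the map $x\mapsto x+ux^Q$ is not a similitude when $u\ne0$. Hence $\phi_2$ is multiplication by some $u\in\LL^\times$. If $u\notin\E$, then the first coordinates of $\id$, $\phi_2$ and $\id+\phi_2$ are pairwise non-proportional linear forms. This contradicts Proposition~\ref{prop:rigid}(ii). So $u\in\E$, and $AX=uX$ for the invertible matrix $X=\psi(0,b)$, where $0\ne b\in\E^2$. Thus $A=uI$, and $u\in\F_q$ by the first paragraph.

The right idealiser is treated in the same way. Now apply (S2) and (S3).
\end{proof}

\section{The isotopy issue}\label{sec:isotopy}

\subsection{The lower bound}

Put $w(2)=3$, and $w(s)=s+5$ for $s\ge3$. Define
\[
\kappa(s_1,\dots,s_h)=\sum_{i=1}^hw(s_i)\,t_{i-1}-2+\varepsilon,\qquad
\varepsilon=\begin{cases}t_{h-1}&\text{if }s_h=2,\\0&\text{if }s_h\ge3.\end{cases}
\]

\begin{theorem}\label{th:count}
Let $q=p^e$ and $t=s_1\cdots s_h$ with all $s_i\ge2$. The family $\FF_h$ gives at least
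\[
\frac{q^{\kappa(s_1,\dots,s_h)}}{5\cdot64^h\,e\,t^2}
\]
pairwise non-isotopic semifields of order $q^{2t}$, each $2$-dimensional over its right nucleus.
\end{theorem}

\begin{proof}
Put $m_i=|\FF_i|/g(\K_i)$. By~\eqref{eq:g} and~\eqref{eq:F0},
\[
m_0=\frac1{2(q+1)^2(q-1)} .
\]
Let $1\le i\le h$ and $Q=q^{t_{i-1}}$. By Theorem~\ref{th:iter} and~\eqref{eq:g},
\[
m_i\ge\frac{|\MM_i|}{s_i\,g(\K_i)}\,g(\K_{i-1})\,m_{i-1}\ge\frac{|\MM_i|}{g(\K_i)}\cdot\frac{Q^7}{4s_i}\,m_{i-1}.
\]
Theorem~\ref{th:cores} and Proposition~\ref{prop:two} give $|\MM_i|/g(\K_i)\ge Q^{w(s_i)-7}/16$. Hence $m_i\ge Q^{w(s_i)}m_{i-1}/(64s_i)$, and
\begin{equation}\label{eq:mh}
m_h\ge\frac{q^{\sum_iw(s_i)t_{i-1}}}{64^h\,t\cdot2(q+1)^2(q-1)} .
\end{equation}

The maps $X\mapsto AX^\rho B$ on $M_2(\K_h)$ form a group of order $et\,g(\K_h)$. By Lemma~\ref{lem:isotopy}, spread sets that give isotopic semifields lie in one orbit of this group. The stabilizer of a member of $\FF_h$ has order at least $(q-1)q^\varepsilon$. Indeed, it contains the scalars in $\F_q^\times$, and for $s_h=2$ we use Proposition~\ref{prop:two}. So each isotopy class accounts for at most $et\,g(\K_h)/((q-1)q^\varepsilon)$ members of $\FF_h$. The number of classes is therefore at least $m_h(q-1)q^\varepsilon/(et)$.

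The bound now follows from~\eqref{eq:mh} and $2(q+1)^2\le5q^2$. The right nucleus is given by Theorem~\ref{th:nuclei}.
\end{proof}

Summing geometric series gives the following values. Here $r,u\ge3$ are arbitrary integers, and $N=q^{2t}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
t&(s_1,\dots,s_h)&\kappa&q^\kappa\\\hline
3^h&(3,\dots,3)&4t-6&N^2/q^6\\
2\cdot3^{h-1}&(3,\dots,3,2)&4t-6&N^2/q^6\\
2^h&(2,\dots,2)&7t/2-5&N^{7/4}/q^5\\
3^ku\ \ (k\ge0)&(u,3,\dots,3)&4t-3u+3&q^3N^{2-3^{1-k}/2}\\
2u&(u,2)&5t/2+3&q^3N^{5/4}\\
ru&(u,r)&t+6u+3&q^3N^{1/2+3/r}
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $s_1=\dots=s_h=3$ in Theorem~\ref{th:count}. Then $\kappa=8(t-1)/2-2=4t-6$, and $64^h\le81^h=t^4$. The nuclei and the center are given by Theorem~\ref{th:nuclei}.
\end{proof}

Taking $q=p$ in the fifth row, and in the fourth row with $k=1$, gives the other two bounds stated in the introduction.

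\begin{corollary}
Let $p$ be a prime and $N=p^n$. The number of isotopy classes of semifields of order $N$ is $\Omega(N^{5/4}/n^2)$ if $4\mid n$ and $n\ge12$, and is $\Omega(N^{3/2}/n^2)$ if $6\mid n$ and $n\ge18$. The implied constants are absolute.
\end{corollary}

The table also shows that, for $q=p$ and every $t\ge3$, some factorization of $t$ gives an exponent $\kappa$ larger than the exponent of $p$ in the Taniguchi count.

\subsection{An upper bound for the family}

We next show that the exponent $2$ is exact for the family used in Theorem~\ref{th:main}.

\begin{proposition}\label{prop:upper}
If $s_1=\dots=s_h=3$, then $\FF_h$ gives at most $2t^3N^2/q^4$ isotopy classes, where $N=q^{2t}$.
\end{proposition}

\begin{proof}
With $Q=q^{t_{i-1}}$, Theorems~\ref{th:iter} and~\ref{th:cores} give
\[
\frac{m_i}{m_{i-1}}\le\frac{Q^3g(\K_{i-1})}{Q^2-1}\le Q^8 .
\]
Hence $m_h/m_0\le q^{4t-4}$.

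Let $\D\in\FF_i$ be a lift of $\C\in\FF_{i-1}$ along $M=\psi(V_2(\theta))$. Let $H_\D$ and $H_\C$ be their stabilizers in $\GO(\K_i)$ and $\GO(\K_{i-1})$. By Proposition~\ref{prop:few}, the subgroup $H$ of $H_\D$ fixing $M$ has index at most $3$. Its multipliers lie in $\K_{i-1}$ by Proposition~\ref{prop:rigid}(i). So $H$ acts by similitudes on $M^\perp/M$, which gives a homomorphism $H\to H_\C$.

We bound its kernel. The polar form of $f_\theta$ maps $\Lambda_2\times V_2$ into $W_2$, so $\psi(\Lambda_2)\subseteq M^\perp$. Also $\psi(\Lambda_2)\cap M=0$. A map $\phi_1\oplus\phi_2$ acts on $\Lambda_2$ as $\phi_1$. Hence an element of the kernel has $\phi_1=\id$ and $\mu=1$. By Proposition~\ref{prop:rigid}(ii), there are then at most four choices for $\ell$, and so at most eight for $\phi_2$. Thus $|H_\D|\le24|H_\C|$.

The members of $\FF_0$ have stabilizers of order $2/m_0$. So every orbit of $\GO(\K_h)$ on $\FF_h$ has at least $g(\K_h)m_0/24^h$ elements, and there are at most $24^hm_h/m_0\le t^3q^{4t-4}$ orbits. By Lemma~\ref{lem:isotopy}, each orbit gives at most two isotopy classes.
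\end{proof}

\section{Newness of the construction}\label{sec:new}

We finally compare the semifields of Theorem~\ref{th:main} with the earlier families that are closest in construction or in size.

\begin{proposition}
Fix $q$, let $s_1=\dots=s_h=3$, and put $N=q^{2t}$. No semifield arising from $\FF_h$ is isotopic to a cyclic semifield or to a twisted cyclic semifield of~\cite{Sheekey}. As $h\to\infty$, all but a proportion $N^{-1/6+o(1)}$ of the isotopy classes arising from $\FF_h$ lie outside both the Taniguchi family and the family of~\cite[Theorem~5.2]{KSZ}.
\end{proposition}

\begin{proof}
The proofs of~\cite[Propositions~7.2 and~7.3]{KSZ} show the following: for odd $t>1$, a semifield of order $q^{2t}$ with center of order $q$ and nuclei of orders $q,q,q^t$ is not isotopic to a cyclic or twisted cyclic semifield. Together with Theorem~\ref{th:nuclei}, this gives the first claim.

By~\cite{GK}, there are at most $N^{2/3+o(1)}$ classes of Taniguchi semifields of order $N$. A semifield of~\cite[Theorem~5.2]{KSZ} with order $N$ and center $\F_q$ is specified by the following data:
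\begin{itemize}
\item a chain of divisors $n_0\mid n_1\mid\dots\mid n_k=t$ with $k\geq1$, for which there are at most $2^h$ choices;
\item the parameters of the initial spread set, with at most $q^{7n_0}$ choices;
\item at step $i$, an element $\theta_i\in\F_{q^{n_i}}$ and two elements $\eta_i,w_i$ of prescribed norm, the latter with at most $2q^{n_{i-1}}$ and $2q^{n_i}$ choices.
\end{itemize}
The last element $w_k$ only selects an isomorphism with a matrix algebra, so it does not affect the isotopy class. Each $n_i$ is at least $3n_{i-1}$, so the total exponent of $q$ is at most
\[
8n_0+3(n_1+\dots+n_{k-1})+t\le11t/3 .
\]
There are therefore at most $8^hN^{11/6}$ such classes. The second claim now follows from Theorem~\ref{th:main}.
\end{proof}

Kantor's question remains open in odd characteristic. We also do not know whether the exponent $2$ can be exceeded by semifields that are $2$-dimensional over a nucleus. By the argument of Section~\ref{sec:isotopy}, any sufficiently large new supply of cores would lead directly to a better bound.

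\end{document}
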